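\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nil}{\varnothing}
\newcommand{\Le}{\preceq}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\WKL}{WKL}
\DeclareMathOperator{\ACA}{ACA}
\DeclareMathOperator{\GSD}{GSD}

\title{Compactness in distributive algebraic lattices:\\ a short proof of $\Pi^0_3$-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their study of the Gr\"atzer-Schmidt theorem, Brodhead, Khan, Kjos-Hanssen, Lampe, Nguyen and Shore determined how hard it is to recognize the compact elements of a computable distributive algebraic lattice. We give short proofs of both halves of their result:
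\begin{enumerate}
\item compactness is a $\Pi^0_3$ property, by a counting argument that is available in $\ACA_0$; and
\item it can be $\Pi^0_3$-complete, as shown by the open sets of an explicit topology on $\omega\times\omega$.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Gr\"atzer and Schmidt \cite{GS} represented every algebraic lattice as the lattice of congruences of some algebra. The compact elements of the lattice become the finitely generated congruences, so the logical strength of their theorem depends on how difficult these elements are to recognize. For distributive lattices the difficulty was determined by Brodhead, Khan, Kjos-Hanssen, Lampe, Nguyen and Shore \cite{BKKLNS}. Their result consists of Theorems \ref{upper} and \ref{lower} below, and the purpose of this article is to prove it more simply.

For the upper bound, \cite{BKKLNS} characterizes compactness by means of coatoms, and builds in stages a chain that has no supremum. We keep the characterization and the way distributivity is applied to coatoms, but the stages are not needed. If the characterization failed, some infinite set of coatoms would have a different infimum for each of its subsets, and the lattice would be uncountable. Embedding a power set by way of an independent set is a familiar device; see Chakir and Pouzet \cite{CP}.

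For the lower bound, \cite{BKKLNS} arranges by a movable marker construction that $\Sigma^0_3$ facts have unique witnesses, and then generates a lattice from sets with tails removed. That lattice is analyzed through a normal form, with separate stabilization arguments for infinite meets and infinite joins. We borrow the unique witnesses and the tails. The markers are replaced by a formula, and the lattice by one in which the coding locations are stacked one above another. Suprema are then unions, and compactness follows because one member of a cover already covers all but finitely many points.

The whole proof is in Section \ref{main}. The remaining sections treat the application to reverse mathematics and the $\Pi^1_1$ results of \cite{BKKLNS}.

Our notation for computably enumerable sets follows Soare \cite{Soare}, and that for subsystems of second order arithmetic follows Simpson \cite{Simpson}. Lattice orderings are written $\Le$, while $\le$ compares natural numbers. A lattice is \emph{computable} if its domain is $\omega$ and $\Le$ is computable. An element $a$ is \emph{compact} if $a\Le\sup S$ always implies $a\Le\sup S'$ for some finite $S'\subseteq S$. A lattice is \emph{algebraic} if it is complete and each element is a supremum of compact elements. For a complete lattice the second condition amounts to the following:
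\begin{equation}\label{sep}
\text{if $a\not\Le b$, then $k\Le a$ and $k\not\Le b$ for some compact $k$.}
\end{equation}

\section{Distributive algebraic lattices}\label{main}

\subsection{Compactness is \texorpdfstring{$\Pi^0_3$}{Pi03}}

\begin{definition}
Write $b\sqsubset a$, and call $b$ a \emph{coatom of $a$}, if $b\prec a$ and nothing lies strictly between $b$ and $a$.
\end{definition}

\begin{theorem}[$\ACA_0$; \cite{BKKLNS}]\label{upper}
An element $a$ of a countable distributive algebraic lattice $L$ is compact if and only if
\begin{equation}\label{coatom}
(\forall x\prec a)(\exists b)(x\Le b\sqsubset a).
\end{equation}
Since $\sqsubset$ is $\Pi^0_1(L)$, the set of compact elements is $\Pi^0_3(L)$.
\end{theorem}

\begin{proof}
List the elements of $L$ as $x_0,x_1,\dots$.

\emph{Only if} direction: Let $a$ be compact and $y_0\prec a$. Put $y_{n+1}=y_n\vee x_n$ if this join is strictly below $a$, and $y_{n+1}=y_n$ otherwise. By compactness, $b=\sup_n y_n$ is strictly below $a$. If $b\Le x_n\prec a$, then $x_n=y_{n+1}\Le b$. Hence $y_0\Le b\sqsubset a$.

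\emph{If} direction: Suppose that \eqref{coatom} holds and $a$ is not compact. Taking finite joins in a set that witnesses this, we get $d_0\Le d_1\Le\cdots$ with $a\Le\sup_n d_n$ and $a\not\Le d_n$ for every $n$. Use \eqref{coatom} to choose $b_n$ with
\[
a\wedge d_n\Le b_n\sqsubset a,
\]
and let $B=\{b_n\mid n\in\omega\}$.

Fix $b\in B$, and by \eqref{sep} take a compact $k\Le a$ with $k\not\Le b$. For all large $n$ we have $k\Le d_n$, and so $k\Le b_n$. In particular $b_n\ne b$ for all large $n$. As $b$ was arbitrary, $B$ is infinite.

Let $e_1,\dots,e_r$ be the finitely many members of $B\setminus\{b\}$ that are not above $k$, and let $m=k\wedge e_1\wedge\dots\wedge e_r$. Because $b$ and the $e_j$ are distinct coatoms of $a$, distributivity gives
\[
b\vee m=(b\vee k)\wedge(b\vee e_1)\wedge\dots\wedge(b\vee e_r)=a.
\]
So $m$ is not below $b$, although it is below every other member of $B$. It follows that for all $Y\subseteq B$ and $b\in B$,
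\[
\inf Y\Le b\quad\Longleftrightarrow\quad b\in Y.
\]
Thus distinct subsets of $B$ have distinct infima, which is impossible in a countable lattice.

Every set and sequence above is arithmetical in $L$ and the given witness, and Cantor's argument needs no more. Indeed, list $B$ without repetitions as $\beta_0,\beta_1,\dots$; then the infimum of $Y=\{\beta_n\mid x_n\not\Le\beta_n\}$ differs from every $x_n$. So the proof takes place in $\ACA_0$.
\end{proof}

\subsection{Compactness can be \texorpdfstring{$\Pi^0_3$}{Pi03}-complete}

We begin with a version of the folklore fact on unique witnesses.

\begin{lemma}\label{classes}
For each $\Pi^0_3$ set $P$ there are uniformly computable equivalence relations $E_i$ on $\omega$, each with infinitely many classes, such that $E_i$ has no infinite class if $i\in P$, and exactly one if $i\notin P$.
\end{lemma}

\begin{proof}
Since $\{e\mid W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite{Soare}, there is a computable $g$ such that $i\in P$ iff $W_{g(i,j)}$ is finite for all $j$. Given $i$, computably enumerate
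\[
\{(j,k)\mid k=0\text{ or }k\in W_{g(i,j)}\}
\]
without repetitions, and let $f(s)$ be the first coordinate of the $s$th pair. Then $f$ is onto $\omega$, and $i\in P$ iff $f$ takes each value only finitely often. Define
\[
s\mathrel{E_i}t\quad\Longleftrightarrow\quad f(s)=f(t)\text{ and $f$ takes no smaller value between $s$ and $t$}.
\]
This is an equivalence relation, and $f$ is constant on each class. So there are infinitely many classes, all of them finite if $i\in P$.

If $i\notin P$, let $j$ be the least value taken infinitely often. Classes with a smaller value are finite. So are classes with a larger value, since they cannot extend across an occurrence of $j$. Finally, $f(s)\ge j$ for all large $s$, so all sufficiently late occurrences of $j$ are equivalent.
\end{proof}

\begin{theorem}[\cite{BKKLNS}]\label{lower}
Some computable distributive algebraic lattice has a $\Pi^0_3$-complete set of compact elements.
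\end{theorem}

\begin{proof}
Apply Lemma \ref{classes} to a $\Pi^0_3$-complete set $P$. Let $X=\omega\times\omega$, and regard $E_i$ as partitioning the \emph{row} $\{i\}\times\omega$. Let $C_i$ be the infinite class in this row if there is one, and $C_i=\nil$ otherwise. A \emph{tail} is a set
\[
\tau(i,s)=\{(i,t)\mid t\ge s\text{ and }t\mathrel{E_i}s\},
\]
that is, a nonempty final segment of a class. For finite $F\subseteq\omega$ put
\[
A_i=\{0,\dots,i\}\times\omega,\qquad U(i,F)=A_i\setminus\bigcup_{s\in F}\tau(i,s).
\]
Our lattice $L$ consists of $\nil$, $X$ and the sets $U(i,F)$, ordered by inclusion.

We say that $U(i,F)$ has \emph{level} $i$. It contains every earlier row and misses every later one. It also meets row $i$, since that row has infinitely many classes. Hence a set of lower level is properly contained in any set of higher level.

\begin{claim}
$L$ is a topology on $X$. Hence it is a complete distributive lattice in which suprema are unions.
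\end{claim}
\begin{proof}
Sets of different levels are comparable, and $U(i,F)\cap U(i,G)=U(i,F\cup G)$. So $L$ is closed under finite intersections.

For unions, it suffices to consider a nonempty family $S$ of sets $U(i,F)$. If their levels are unbounded, then $\bigcup S=X$. Otherwise we may discard all but those of the highest level $i$; let $U(i,F)$ be one of these. Each member of $S$ meets each class of row $i$ in an initial segment, and therefore so does $\bigcup S$. Thus $A_i\setminus\bigcup S$ is the union of the sets $\tau(i,s)\setminus\bigcup S$ for $s\in F$, each of which is empty or a tail. So $\bigcup S\in L$.
\end{proof}

\begin{claim}\label{cpt}
If $U$ has level $i$ and $U\cap C_i$ is finite, then $U$ is compact.
\end{claim}
\begin{proof}
Let $S\subseteq L$ cover $U$. Some $V\in S$ meets row $i$, and then $A_i\setminus V$ is a finite, possibly empty, union of tails in row $i$. Each of these tails is finite or contained in $C_i$. So $U\setminus V$ is finite, and finitely many further members of $S$ cover it.
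\end{proof}

\begin{claim}\label{alg}
$L$ is algebraic, and $A_i$ is compact if and only if $i\in P$.
\end{claim}
\begin{proof}
If $i\in P$, then $C_i=\nil$, so by Claim \ref{cpt} every set of level $i$ is compact, including $A_i=U(i,\nil)$.

If $i\notin P$, then every $U$ of level $i$ is the union of the sets $U\setminus\tau(i,s)$ for $(i,s)\in C_i$, and these are compact by Claim \ref{cpt}. For $U=A_i$ they form a strictly increasing sequence, so $A_i$ is not compact.

Lastly, $X=\bigcup_i A_i$ and $\nil$ is the empty union. So every element of $L$ is a union of compact elements.
\end{proof}

Inclusion in $L$ is decidable: across levels it is automatic, and
\[
U(i,F)\subseteq U(i,G)\quad\Longleftrightarrow\quad(\forall t\in G)(\exists s\in F)(s\le t\text{ and }s\mathrel{E_i}t).
\]
List $\nil$, $X$ and the sets $U(i,F)$ effectively, omitting repetitions. This presents $L$ as a computable lattice in which $i\mapsto A_i$ is computable. (Meets and joins are computable too; the join of $U(i,F)$ and $U(i,G)$ is $U(i,H)$, where $H=\{\max(s,t)\mid s\in F,\ t\in G,\ s\mathrel{E_i}t\}$.) By Claim \ref{alg}, $P$ is $m$-reducible to the set of compact elements, which is $\Pi^0_3$ by Theorem \ref{upper}.
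\end{proof}

\section{Consequences in reverse mathematics}

\begin{definition}
$\GSD$ is the following statement. For each countable distributive algebraic lattice $L$ there are a countable algebra $\mf A$ and a list $(\theta_x)_{x\in L}$ of all the congruences of $\mf A$ such that $x\Le y$ iff $\theta_x\subseteq\theta_y$.
\end{definition}

Theorem \ref{upper} shows in $\ACA_0$ that the compact elements of such a lattice form a set. In \cite{BKKLNS} this is combined with Pudl\'ak's construction \cite{Pudlak} to obtain $\ACA_0\vdash\GSD$, and we have nothing to add to that step. The new lattice also yields the negative result of \cite{BKKLNS}, by the same comparison of $\Pi^0_3$ with $\Sigma^0_2$.

\begin{corollary}[\cite{BKKLNS}]
$\GSD$ is not provable in $\WKL_0+\RT^2_2$.
\end{corollary}

\begin{proof}
By \cite{CJS}, $\WKL_0+\RT^2_2$ has an $\omega$-model $M$ in which every set $Z$ satisfies $Z''\equiv_T0''$. Build $L$ as in Theorem \ref{lower}, choosing $P$ to contain the even numbers. Then each element of $L$, including $X=\bigcup_iA_{2i}$, is the supremum of a computable sequence of compact elements, so $L$ is algebraic in $M$. Suppose $Z\in M$ codes $\mf A$ and $(\theta_x)_{x\in L}$ as in $\GSD$. By weak K\"onig's lemma, each nonempty $\Pi^0_1(Z)$ class of congruences has some $\theta_x$ as a member.

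Given a finite set $p$ of pairs, consider the class of congruences that contain $p$ and are contained in every $\theta_x\supseteq p$. It is nonempty, since the congruence generated by $p$ belongs to it. We obtain $c_p\in L$ such that, for all $x$,
\[
c_p\Le x\quad\Longleftrightarrow\quad p\subseteq\theta_x.
\]
Every $a\in L$ is the supremum of the directed set $\{c_p\mid p\subseteq\theta_a\}$. So if $i\in P$, then $A_i=c_p$ for some $p$.

If $i\notin P$, then $A_i$ is the supremum of a computable strictly increasing sequence $(d_n)$. Suppose $A_i=c_p$. Then the congruence $\bigcup_n\theta_{d_n}$ does not contain $p$, so some $\theta_x$ contains every $\theta_{d_n}$ but not $p$. This $x$ is above every $d_n$ but not above $A_i$, which is absurd.

Therefore $i\in P$ iff $(\exists p)(\forall x)(A_i\Le x\leftrightarrow p\subseteq\theta_x)$. This makes $P$ computable from $Z''\equiv_T0''$, contradicting its $\Pi^0_3$-completeness.
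\end{proof}

\section{Lattices of other kinds}

For completeness we include the three $\Pi^1_1$ results of \cite{BKKLNS}, whose original proofs are already short, and we check that the hypothesis ``algebraic'' is needed in Theorem \ref{upper}.

Fix uniformly computable infinite trees $T_n\subseteq\omega^{<\omega}$ such that $\{n\mid T_n\text{ has no infinite path}\}$ is $\Pi^1_1$-complete \cite{Sacks}. Completeness of a computable lattice, and compactness of an element, are each expressed by one universal set quantifier. Hence they are $\Pi^1_1$, and by \eqref{sep} so is being algebraic.

\subsection{Index sets}

\begin{proposition}[\cite{BKKLNS}]
The index sets of the complete computable lattices and of the algebraic computable lattices are both $\Pi^1_1$-complete.
\end{proposition}

\begin{proof}
Take the Kleene-Brouwer ordering of $T_n$, replace each point by a copy of $\omega$, and add a greatest element. If $T_n$ has no infinite path, the result is a successor ordinal, which is an algebraic lattice. Otherwise it contains a strictly descending sequence. This sequence has no infimum, because every lower bound has an immediate successor that is again a lower bound.
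\end{proof}

That completeness is already $\Pi^1_1$-hard for linear orders is also noted by Genovesi \cite{Genovesi}.

\subsection{Compact elements}

\begin{proposition}[\cite{BKKLNS}]\label{pi11}
Some computable complete lattice has a $\Pi^1_1$-complete set of compact elements.
\end{proposition}

\begin{proof}
As in \cite{BKKLNS}, order $T_n$ by extension and put a new element $a_n$ above it. Take the ordinal sum of these posets, followed by a greatest element $1$. The root of $T_0$ is the least element. Let $S$ be a nonempty subset with no greatest element. If $S$ meets infinitely many summands, its supremum is $1$. Otherwise let the $n$th be the last summand it meets. Then $S\cap T_n$ contains two incomparable nodes or is an infinite chain, and either way $\sup S=a_n$.

So we have a complete lattice. Two incomparable nodes of $T_n$ already have join $a_n$, so $a_n$ is compact exactly when $T_n$ has no infinite path.
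\end{proof}

The lattice used for this purpose in \cite{BKKLNS} is not algebraic, and the authors ask whether an algebraic one exists. The answer is no.

\begin{proposition}
The set of compact elements of a computable algebraic lattice is hyperarithmetical.
\end{proposition}

\begin{proof}
Kreisel's selection theorem \cite[Chapter II]{Sacks} states that if $R$ is $\Pi^1_1$ and $\forall m\,\exists k\,R(m,k)$, then $\forall m\,R(m,h(m))$ for some hyperarithmetical function $h$. Apply it to \eqref{sep}, choosing a compact witness $h(a,b)$ for each pair with $a\not\Le b$, and the least element for other pairs. Every element is then the supremum of the values of $h$ below it. So the compact elements are exactly the finite joins of values of $h$.
\end{proof}

The abstract of \cite{BKKLNS} states the $\Pi^0_3$ bound for computable distributive lattices, whereas the theorem proved there assumes, as ours does, that the lattice is algebraic. The assumption cannot simply be dropped.

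\begin{example}
A \emph{cone} in $T_n$ is the set of all extensions of one node. Let $D_n$ consist of the complements in $T_n$ of finite unions of cones. Any two cones are nested or disjoint, so $D_n$ is a lattice of sets. Inclusion is uniformly decidable, and so the ordinal sum $D$ of the $D_n$ is a computable distributive lattice.

If $T_n$ has an infinite path, the complements of the cones along the path increase strictly and have union $T_n$. So $T_n$ is not compact in $D$.

If $T_n$ has no infinite path, assign to $U\in D_n$ the natural sum of the ordinals $\omega^{\operatorname{rank}(\sigma)}$ over the minimal nodes $\sigma$ of $T_n\setminus U$. Enlarging $U$ replaces some of these nodes by finitely many nodes of smaller rank, and so lowers the sum. Hence $D_n$ has no infinite strictly increasing sequence, every supremum in $D_n$ is a finite join, and $T_n$ is compact in $D$. Thus the set of compact elements of $D$ is $\Pi^1_1$-complete.
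\end{example}

\end{document}
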